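\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\gep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\uu}{\overline u}
\newcommand{\ul}{\underline u}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mean curvature flow with discontinuous velocity:\\ uniqueness, shocks and singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
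Mean curvature flow with a discontinuous driving term is the singular limit of a bistable reaction diffusion equation in a composite medium. This was known only under the assumption that the level-set equation satisfies a comparison principle. We show that the usual comparison principle is false, because the level-set function develops shocks, and that the problem is well posed nevertheless. It has a unique discontinuous viscosity solution, for all times and in every dimension, whenever the driving term is locally monotone in a cone of directions up to a Lipschitz error. We locate the shocks and obtain the singular limit unconditionally.
\end{abstract}

\section{Introduction}

When a phase boundary travels through a composite material, the force that drives it jumps from one component to the next. A standard model is
\begin{equation}\label{rd}
\left\{\begin{array}{ll}
u^\gep_t-\Delta u^\gep+\gep^{-2}\big(2u^\gep-c^\gep(x)\big)\big((u^\gep)^2-1\big)=0&\mbox{in }\R^n\times(0,+\infty),\\
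u^\gep(x,0)=g(x)&\mbox{in }\R^n.
\end{array}\right.
\end{equation}
If $c^\gep/\gep$ converges to a smooth function $\alpha$, then $u^\gep$ tends to $\pm1$ on the two sides of a front with normal velocity $\cK-\alpha$, where $\cK$ is the mean curvature. This was proved past singularities by Evans-Soner-Souganidis \cite{ess} for $\alpha=0$ and by Barles-Soner-Souganidis \cite{bss} in general. As in Evans-Spruck \cite{es} and Chen-Giga-Goto \cite{cgg}, the front is a level set of the viscosity solution of
\begin{equation}\label{mc}
\left\{\begin{array}{ll}
u_t+F(Du,D^2u)+\alpha(x)|Du|=0&\mbox{in }\R^n\times(0,+\infty),\\
u(x,0)=u_o(x)&\mbox{in }\R^n,
\end{array}\right.
\end{equation}
where $F(p,X)=-\tr[(I-|p|^{-2}p\otimes p)X]$.

De Zan and Soravia \cite{dzs} considered velocities that jump across a hypersurface $\tilde\Gamma$ with signed distance function $\tilde d$, namely
\begin{equation}\label{jump}
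\alpha=n_1\mbox{ in }\{\tilde d<0\},\qquad \alpha=n_2\mbox{ in }\{\tilde d>0\},
\end{equation}
with $0<n_1<n_2$ Lipschitz continuous. In the hyperbolic scaling the limit equation is of first order, and they prove convergence by means of their comparison principle \cite{dzs1}. For (\ref{rd}) their result is conditional. It assumes that (\ref{mc}) has a continuous solution and satisfies a comparison principle, and they leave this as an open problem. In \cite{dzs3} they had obtained uniqueness of continuous solutions in bounded domains, and conjectured that such solutions exist.

In this paper we settle the problem. Taken literally, it has a negative answer. If, for instance, $\alpha=3/2$ in the ball $B(0,n-1)$ and $\alpha=1/2$ outside, then distinct level sets collide in finite time and (\ref{mc}) has in general no continuous solution. We call the resulting discontinuities \emph{shocks}. For a $C^2$ interface we show that they can occur only where the mean curvature of $\tilde\Gamma$ belongs to $[n_1,n_2]$, and that they do occur, for suitable data, wherever it belongs to $(n_1,n_2)$.

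Our main result, Theorem \ref{main}, is that shocks do not destroy uniqueness. Subsolutions and supersolutions of (\ref{mc}) satisfy
$$u_*\leq v\quad\mbox{and}\quad u\leq v^*\qquad\mbox{for all times,}$$
where the stars denote semicontinuous envelopes. There is therefore exactly one solution, up to its values on the shocks, and these lie on countably many $C^1$ hypersurfaces that do not move. The only assumption is that $\alpha$ is bounded and satisfies, in the sense of measures,
$$|D\alpha|\leq\xi\cdot D\alpha+L$$
for a constant $L$ and a bounded, uniformly continuous vector field $\xi$. This covers (\ref{jump}) with a Lipschitz interface, as well as generic junctions of several materials, dense sets of jumps and Cantor functions. There is no condition on the sign of $\alpha$, on the dimension or on the singularities of the fronts. It follows that all but countably many fronts have measure zero and satisfy the no-interior condition. The solutions of (\ref{rd}) converge off the front, for coefficients $c^\gep$ that are merely measurable.

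The difficulty is the following. A jump of $\alpha$ compresses the level sets that meet it with one orientation, and spreads those with the opposite orientation. The first effect creates shocks, and the second allows a single front to evolve in several ways. Uniqueness would be lost if an interval of level sets could first merge and then branch. For a short time one can exclude this by doubling the variables with a shift along $\xi$, a device that goes back to Soner \cite{so} and is common for discontinuous Hamiltonians. However, the set of allowed shifts shrinks and disappears in finite time. The obstruction is real, since our theorem is false for velocities $\alpha(x)+\lambda(t)$ with $\lambda$ smooth.

We overcome it by using that the equation is autonomous, which forces shocks to be at rest. Through a shock we can then insert a regular solution that separates the colliding level sets, however singular they may be. The strong maximum principle shows that a shock with the spreading orientation would have existed since time zero. All shocks are thus compressive, and this restores the full set of shifts.

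We finally mention related work. The idea of inserting a regular hypersurface between two weak flows is due to Ilmanen \cite{il}, who applies it to flows at positive distance. Weak comparison principles for equations with a discontinuous source term are proved by Hamamuki-Misu \cite{hm}, and transport equations with increasing velocity fields are studied by Lions-Seeger \cite{ls}. Cesaroni-Novaga-Valdinoci \cite{cnv} construct evolutions of planar curves with a merely bounded forcing. Kr\"amer-Laux-Takasao \cite{klt} treat level-set flows with a rough weight, under a semiconcavity assumption that rules out shocks.

We write $B(x,r)$ and $B(x,r]$ for open and closed balls, and $E_t$ for the section at time $t$ of a set $E\subset\R^n\times[0,+\infty)$. The letter $C$ denotes constants that may change from line to line.

\section{Definitions and basic properties}

Throughout, $n\geq2$, $\alpha\in L^\infty(\R^n)$, $|\alpha|\leq\Lambda$, and $u_o$ is bounded and uniformly continuous. We denote by $\alpha_*(x)$ and $\alpha^*(x)$ the limits, as $r\to0$, of the essential infimum and supremum of $\alpha$ in $B(x,r)$. Solutions are meant in the sense of Ishii \cite{is}.

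\begin{defin}
A bounded upper semicontinuous function $u$ on $\R^n\times[0,+\infty)$ is a \emph{subsolution}, and a bounded lower semicontinuous function $v$ is a \emph{supersolution}, if for $t>0$, in the viscosity sense,
$$u_t+F_*(Du,D^2u)+\alpha_*|Du|\leq0,\qquad v_t+F^*(Dv,D^2v)+\alpha^*|Dv|\geq0.$$
They are a subsolution and a supersolution \emph{of} (\ref{mc}) if also $u(\cdot,0)\leq u_o$ and $v(\cdot,0)\geq u_o$. A bounded function $u$ is a \emph{solution} of (\ref{mc}) if $u^*$ is a subsolution and $u_*$ is a supersolution of (\ref{mc}).
\end{defin}

We use freely the following standard facts, see \cite{cil,gi}. The viscosity inequalities also hold at extrema relative to earlier times, and they are stable under the half relaxed limits $\limsup^*$ and $\liminf_*$. If $u$ is a subsolution, so is $\one_{\{u\geq\ell\}}$, and if $v$ is a supersolution, so is $-\one_{\{v\leq\ell\}}$. When $\alpha$ is Lipschitz, (\ref{mc}) has a continuous solution, which lies above all its subsolutions and below all its supersolutions \cite{ggis}.

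\begin{prop}\label{extremal}
Problem (\ref{mc}) has a maximal subsolution $\uu$ and a minimal supersolution $\ul$. They satisfy $\ul\leq\uu$, they equal $u_o$ at $t=0$, and for some modulus $\omega$
\begin{equation}\label{time}
|\uu(x,t)-\uu(x,s)|\leq\omega(|t-s|),\qquad|\ul(x,t)-\ul(x,s)|\leq\omega(|t-s|).
\end{equation}
\end{prop}
\begin{proof}
Take Lipschitz functions $\alpha_k\uparrow\alpha_*$ and $\alpha^k\downarrow\alpha^*$ bounded by $\Lambda$, and let $\uu_k\geq\ul_k$ be the corresponding solutions. Every subsolution of (\ref{mc}) is a subsolution for $\alpha_k$, so it lies below $\uu_k$. The decreasing limit $\uu$ of $\uu_k$ is a subsolution by stability. Comparison with the velocities $\pm\Lambda$ gives $|\uu_k(x,t)-u_o(x)|\leq\omega(t)$, with $\omega$ independent of $k$. Comparing $\uu_k$ with its time translates we get (\ref{time}). The same argument applies to $\ul=\sup_k\ul_k$.
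\end{proof}

Our structure assumption is that $\alpha\in BV_{loc}(\R^n)$ and
\begin{equation}\label{H}\tag{H}
|D\alpha|\leq\xi\cdot D\alpha+L\quad\mbox{as measures,}
\end{equation}
for some $L>0$ and some bounded, uniformly continuous $\xi:\R^n\to\R^n$.

\begin{rem}\label{examples}
(a) Let $\alpha$ be as in (\ref{jump}), with $n_1\leq n_2$ bounded and Lipschitz and $\tilde\Gamma$ uniformly Lipschitz. Then (\ref{H}) holds with any field $\xi$ whose component along the normal pointing into $\{\tilde d>0\}$ is at least $1$.

(b) If $u_o$ is constant outside a compact set, it is enough to assume (\ref{H}) in a neighborhood of each point. Indeed, by comparison with the velocities $\pm\Lambda$, the functions $\uu_k,\ul_k$ are constant outside a fixed ball up to any given time. We may thus multiply $\alpha$ by a nonnegative cutoff, and the product satisfies (\ref{H}) by a partition of unity.

(c) This local condition holds for $\alpha=\beta\circ\psi$, where $\beta$ is any bounded monotone function and $\psi\in C^1$ has no critical points. It also holds if $\alpha$ takes bounded but otherwise arbitrary values $\alpha_i$ on the Voronoi cells of a locally finite set of points $p_i$ in general position. At a junction one solves $\xi\cdot(p_j-p_i)=M(\alpha_j-\alpha_i)$ with $M$ large.
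\end{rem}

Replacing $\xi$ by a multiple of a mollification, and increasing $L$, we assume that $\xi$ is smooth with bounded derivatives and that $4|D\alpha|\leq\xi\cdot D\alpha+L$. Fix $r_o>0$ such that $|\xi(x)-\xi(z)|\leq1/4$ for $|x-z|\leq r_o$. Then, for constant vectors $\zeta$,
\begin{equation}\label{const}
|D\alpha|\leq\zeta\cdot D\alpha+L\quad\mbox{in }B(z,r_o),\qquad\mbox{if }|\zeta-\xi(z)|\leq11/4.
\end{equation}
We say that a vector $\zeta$ is \emph{admissible} at $z$ if $|D\alpha|\leq\zeta\cdot D\alpha+L'$ near $z$, for some $L'$.

\begin{lem}\label{mono}
If $|D\alpha|\leq\zeta\cdot D\alpha+L$ in an open ball $U$, then
$$\alpha_*(x)\geq\alpha^*(z)-L\sigma\qquad\mbox{whenever }x,z\in U,\quad|x-z-\sigma\zeta|<\sigma.$$
\end{lem}
\begin{proof}
We have $(\zeta+w)\cdot D\alpha\geq-L$ for $|w|<1$. By mollification, $\alpha(x)\geq\alpha(z)-L\sigma$ for all pairs of Lebesgue points as in the statement. The condition on $(x,z)$ is open, so we can pass to the envelopes.
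\end{proof}

We also need two facts on linear equations. Let $Q=\{|y-y_0|<s\}\times(\theta_0-s^2,\theta_0]$ be a cylinder in $\R^{n-1}\times\R$ with $s\leq1$, and let $p>n+1$ and $w\in W^{2,1}_p(Q)$. Set $\mathcal Lw=w_\theta-\tr(AD^2w)+b|Dw|$, where $A$ is bounded, measurable and uniformly elliptic, and $0\leq b\in L^p(Q)$.
\begin{description}
\item[(M)] If $w\geq0$ on the parabolic boundary and $\mathcal Lw\geq-f$ a.e.\ in $\{w<0\}$, then $w\geq-Cs^{2-(n+1)/p}\|f\|_{L^p(Q)}$. Here $C$ depends only on $n$, $p$, the ellipticity constants and a bound for $\|b\|_{L^p}$.
\item[(S)] If $w\geq0$, $\mathcal Lw\geq0$ a.e.\ and $w(y_0,\theta_0)=0$, then $w(y_0,\theta)=0$ for all $\theta<\theta_0$ close to $\theta_0$.
\end{description}
These follow from the Aleksandrov-Bakelman-Pucci estimate and the weak Harnack inequality, see \cite[Proposition 2.5 and Theorem 3.1]{kst}.

\section{The comparison principle}

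\begin{thm}\label{main}
Assume (\ref{H}). If $u$ is a subsolution and $v$ is a supersolution of (\ref{mc}), then
$$u_*\leq v\quad\mbox{and}\quad u\leq v^*\qquad\mbox{in }\R^n\times[0,+\infty).$$
In particular $\uu$ is a solution of (\ref{mc}), and every solution $u$ satisfies $u_*=\ul$ and $u^*=\uu$.
\end{thm}

The proof occupies the whole section. We first study a single point at which two level sets touch.

\subsection{The local problem}

Write $x=(x',x_n)$, and use $y$ for the variable in $\R^{n-1}$. We are given numbers $P\geq1$, $L>0$, $r\in(0,1]$, $T>0$ and closed sets $\cA,\cB\subset\R^n\times[0,+\infty)$ with the following properties.
\begin{description}
\item[(A1)] $|D\alpha|\leq P\alpha_{x_n}+L$ in $B(0,r)$. In $B(0,r)\times(0,+\infty)$, $\one_\cA$ is a subsolution and $-\one_\cB$ is a supersolution.
\item[(A2)] $a_n-b_n\leq P|a'-b'|$ whenever $a\in\cA_t$, $b\in\cB_s$, $|a|,|b|<r$, $s,t<T+r$ and $|t-s|<r$.
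\item[(A3)] $\dist(\cA_t,\cB_s)\geq r$ for $s,t<r$.
\end{description}
A unit vector $\nu$ with $\nu_n>0$ is a \emph{normal at time $t_0$} if, for some $\tau'>0$,
$$a\cdot\nu\leq o(|a|)\qquad\mbox{as }a\to0,\quad a\in\bigcup_{|t-t_0|\leq\tau'}\cA_t.$$

\begin{prop}\label{entropy}
Assume (A1)--(A3), and let $0\in\cA_{t_0}\cap\cB_{t_0}$ with $t_0\leq T$. Then there is exactly one normal $\nu$ at time $t_0$, and $\zeta\cdot\nu\geq0$ for every $\zeta$ that is admissible at the origin.
\end{prop}

The proof rests on two lemmas. For a function $h(y,\theta)$, where $\theta$ is time, we put
$$\cM h=h_\theta-\tr\big(A(Dh)D^2h\big),\qquad A(p)=I-\frac{p\otimes p}{W(p)^2},\qquad W(p)=\sqrt{1+|p|^2}.$$
We call $h$ a \emph{graph solution} if $h\in W^{2,1}_{p,loc}$ for all $p<\infty$ and, almost everywhere,
\begin{equation}\label{graph}
\cM h+fW(Dh)=0\qquad\mbox{with}\quad\alpha_*(y,h)\leq f(y,\theta)\leq\alpha^*(y,h).
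\end{equation}
Let $\rho=r/(12P)$ and $Z=\{|x'|\leq\rho,\ |x_n|\leq5P\rho\}\subset B(0,r/2]$. A set \emph{lies below} a function $G$ if $x_n\leq G(x')$ at all its points $x\in Z$ at which $G(x')$ is defined. \emph{Lying above} is defined in the same way. We say that $G$ \emph{separates at time $t$} if $\cA_t$ lies below $G$ and $\cB_t$ lies above $G$.

\begin{lem}\label{wedge}
If $0\in\cA_{t_0}$ and $t_0>0$, there is at most one normal at time $t_0$.
\end{lem}

\begin{lem}\label{insert}
There are $\tau\in(0,r/4)$ and $C>0$, depending only on $n,r,P,L,\Lambda$, with the following property. Let $t_0\in[r,T]$, and let both $\cA_{t_0}$ and $\cB_{t_0}$ meet $B(0,\rho)$. Then there are a $P$-Lipschitz function $G$ and, for rational $|\eta|\leq\rho/8$, continuous functions $h^\eta$ on $\{|y|<\rho/2\}\times[0,\tau]$, nondecreasing in $\eta$, such that
$$h^\eta(y,0)=G^\eta(y):=G(y)+\sgn(\eta)(|\eta|-|y|)^+$$
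and the following hold.
\begin{description}
\item[(i)] For $\theta>0$, $h^\eta$ is a graph solution, and so is its local representation as a graph in any other transversal direction. The $C^{1,1/2}$ norm of $h^0(\cdot,\tau)$ in $\{|y|\leq\rho/4\}$ is at most $C$.
\item[(ii)] $G$ and all the functions $h^0(\cdot,\theta)$ separate at all times $t\in[t_0-\tau,t_0+\tau]$.
\item[(iii)] Let $s\in[t_0-2\tau,t_0+\tau]$ and $\theta\in[0,\tau]$. If $\cA_s$ lies below $G^\eta$, then $\cA_{s+\theta}$ lies below $h^\eta(\cdot,\theta)$. If $\cB_s$ lies above $G^\eta$, then $\cB_{s+\theta}$ lies above $h^\eta(\cdot,\theta)$.
\end{description}
\end{lem}

We postpone their proofs and derive the proposition.

\begin{proof}[Proof of Proposition \ref{entropy}]
By (A3), $t_0\geq r$, so Lemma \ref{insert} applies. By (ii), $G(0)=h^0(0,\theta)=0$ for all $\theta$. Moreover, for $\theta>0$ the upward unit normal to the graph of $h^0(\cdot,\theta)$ at the origin is a normal at every time in $(t_0-\tau,t_0+\tau)$. By Lemma \ref{wedge} it is the only normal at time $t_0$. In particular it is a vector $\nu$ independent of $\theta$.

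Suppose that $\zeta$ is admissible and $\zeta\cdot\nu<0$. We claim that $0\in\cA_s\cap\cB_s$ for $s=t_0-\tau/2$. Since $\nu$ is also a normal at time $s$, and $\tau$ does not depend on $t_0$, the claim can be iterated. After finitely many steps it contradicts (A3).

Assume that $0\notin\cA_s$. This set is closed and lies below $G$, so it lies below $G^\eta$ for some $\eta<0$. By (iii), $h^\eta(0,\tau/2)\geq0$, whereas $h^\eta(0,0)<0$. Let $\theta_1>0$ be the first time at which $h^\eta(0,\theta)=0$. As $h^\eta\leq h^0$, at time $\theta_1$ the two graphs are tangent at the origin, with normal $\nu$.

Choose new orthonormal coordinates with vertical direction $-\zeta/|\zeta|$. This direction has positive component along $\nu$. Hence, in a backward cylinder at $(0,\theta_1)$, the two evolutions are graph solutions $h_1\leq h_2$, with forcing terms $f_1,f_2$ in (\ref{graph}). Put $w=h_2-h_1$. Then
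\begin{equation}\label{first}
w(0,\theta_1)=0,\qquad w(0,\theta)>0\quad\mbox{for }\theta<\theta_1,
\end{equation}
because for $\theta<\theta_1$ the origin lies on only one of the two graphs. Where $w>0$, the lower point is obtained from the upper one by adding $w\zeta/|\zeta|$, and Lemma \ref{mono} gives $f_2-f_1\leq Cw$. Subtracting the equations we find
$$w_\theta-\tr\big(A(Dh_2)D^2w\big)+C(1+|D^2h_1|)|Dw|+Cw\geq0.$$
This also holds a.e.\ in $\{w=0\}$, where the derivatives of $w$ vanish a.e. Now (S), applied to $e^{C\theta}w$, contradicts (\ref{first}). If $0\notin\cB_s$ we argue in the same way with $\eta>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wedge}]
Two distinct normals can be written as $c_1\mu\pm c_2e$, with $\mu,e$ orthonormal and $c_1,c_2>0$. With $c=c_2/c_1$ and some $\tau'\in(0,t_0)$ we then have $a\cdot\mu+c|a\cdot e|\leq o(|a|)$ for $a\in\cA_t$, $|t-t_0|\leq\tau'$. In $N=B(0,s]\times[t_0-\tau',t_0+\tau']$ consider
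$$\phi(x,t)=x\cdot\mu+\frac\delta s\big(2n(x\cdot e)^2-|x|^2\big)-\delta s\,\frac{(t-t_0)^2}{\tau'^2}.$$
We fix $\delta>0$, independent of $s$, so that $2n\delta\leq c$, $1/2\leq|D\phi|\leq2$ and $(D\phi\cdot e)^2\leq|D\phi|^2/2$ in $N$. On $\cA\cap\partial N$ we have $\phi\leq o(s)-\delta s$, while $\phi(0,t_0)=0$. For small $s$ the maximum of $\phi$ on $\cA\cap N$ is therefore attained in the interior of $N$, and there $\one_\cA+\phi$ has a local maximum. Testing with $-\phi$ gives
$$\frac{2\delta}s\leq F(-D\phi,-D^2\phi)\leq\phi_t+2\Lambda\leq\frac{2\delta s}{\tau'}+2\Lambda,$$
which is false for small $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{insert}]
1. With $\tau<r/4$ to be chosen, define
$$G(y)=\sup\{a_n-P|y-a'|:\ a\in\cA_t\cap B(0,r),\ |t-t_0|\leq2\tau\}.$$
By (A2), $G$ separates at all times in $[t_0-2\tau,t_0+2\tau]$. Since both sets meet $B(0,\rho)$, we have $|G|\leq3P\rho$ for $|y|\leq\rho$. We modify $G$ for $|y|>\rho$ so that it has compact support and remains $P$-Lipschitz.

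We replace lateral boundary conditions by a penalization that preserves the structure (A1). Let $R=P+1$, $\delta(y)=(\rho-|y|)^+$ and
$$\beta(y,x_n)=\big(x_n-G(y)-\delta(y)\big)^+-\big(G(y)-\delta(y)-x_n\big)^+.$$
Then $|D_y\beta|\leq R\beta_{x_n}$. Let $0\leq\chi\leq1$ be a cutoff supported in $B(0,r)$ and equal to $1$ in $B(0,3r/4)$. Let $f_k$ be the mollification of $\chi\alpha+k\beta$ with radius $1/k$. By (A1), with constants independent of $k$,
\begin{equation}\label{fk}
|D_yf_k|\leq R(f_k)_{x_n}+L_1,\qquad|f_k-k\beta|\leq C.
\end{equation}
The data do not depend on $y$ for $|y|$ large, so we may let $y$ vary in a large flat torus. There we solve
$$\cM h_k+f_k(y,h_k)W(Dh_k)=0,$$
with initial datum the mollification of $G^\eta$ with radius $1/k$. A smooth solution exists as long as $h_k$ and $Dh_k$ remain bounded \cite[Chapter XII]{li}, and it is nondecreasing in $\eta$.

2. We estimate $h_k$. Initially $q=|Dh_k|\leq R$. At a spatial maximum of $q$ with $q\geq R$, differentiating the equation and using (\ref{fk}) we get
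$$q_\theta\leq W\big(|D_yf_k|-q(f_k)_{x_n}\big)\leq\frac{Wq}R\big(|D_yf_k|-R(f_k)_{x_n}\big)\leq\frac{2L_1}Rq^2.$$
Hence $|Dh_k|\leq2R$ for $\theta\leq1/(4L_1)$. Moreover, uniformly as $k\to\infty$,
\begin{equation}\label{height}
|h_k-G|\leq\delta+o(1),\qquad|h_k-G^\eta|\leq C\sqrt\theta+o(1).
\end{equation}
Indeed, a smooth function between $G+\delta+\epsilon$ and $G+\delta+2\epsilon$ is a stationary supersolution for large $k$, because $f_k\geq k\epsilon-C$ on its graph. For the second bound, note that $f_k\geq-C$ above $G^\eta$. If $E$ is the mollification of $G^\eta$ with radius $\epsilon\leq1$, then $E+R(\epsilon+1/k)+C\theta/\epsilon$ is a supersolution, and we optimize in $\epsilon$. The lower bounds are symmetric.

Fix $\tau\leq1/(4L_1)$ with $C\sqrt\tau\leq\rho/8$. For large $k$, $\beta$ vanishes within distance $1/k$ of the graph of $h_k$ over $\{|y|\leq\rho/2\}$. On this part of the graph $f_k$ is thus the mollification of $\alpha$, and $|f_k|\leq\Lambda$. The interior H\"older estimate for the gradient and the linear $W^{2,1}_p$ estimates \cite[Chapters XII and VII]{li} apply uniformly in $k$. Along a subsequence, which we take the same for all rational $\eta$, $h_k$ converges to a function $h^\eta$. For $\theta>0$ the convergence is weak in $W^{2,1}_{p,loc}$, and the gradients converge locally uniformly. It follows that $h^\eta$ satisfies (\ref{graph}), and by (\ref{height}) it attains its initial datum. In any other transversal direction the approximating hypersurfaces are locally graphs with bounded gradient and solve the same geometric equation, so the same estimates apply. This proves (i).

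3. We prove (iii) for $\cA$; the proof for $\cB$ is symmetric. Let $K=6L+1$ and let $m_k$ be the maximum of $e^{-K\theta}(x_n-h_k(x',\theta))$ over $\theta\in[0,\tau]$ and $x\in\cA_{s+\theta}\cap Z$. Suppose that $m_k\geq m>0$ for arbitrarily large $k$. For such $k$ the maximum is attained at some $x=(y,x_n)$ and $\theta>0$. Put $\sigma=x_n-h_k(y,\theta)\geq m$.

Since $x_n\leq G(y)$, we have $h_k(y,\theta)\leq G(y)-m$. By (\ref{height}) this forces $\delta(y)>0$, and $x$ is interior to $Z$. It also implies that $\beta\leq0$ within distance $1/k$ of $(y,h_k)$. By Lemma \ref{mono} with $\zeta=Pe_n$, for large $k$,
$$f_k(y,h_k)\leq\alpha_*(x)+L\sigma/P.$$
We test $\one_\cA$ with $h_k+m_ke^{K\theta}-x_n$. Since $W(Dh_k)\leq6P$, we obtain the contradiction
$$K\sigma\leq\big(f_k(y,h_k)-\alpha_*(x)\big)W(Dh_k)\leq6L\sigma.$$
Hence $\limsup m_k\leq0$, which is (iii). Finally, (ii) follows from (iii) with $\eta=0$ and $s=t-\theta$.
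\end{proof}

\subsection{The global problem}

\begin{proof}[Proof of Theorem \ref{main}]
For $i=1,2$ and $\sigma>0$ we set
$$m_i(\sigma,t)=\sup\Big\{\big[\uu\big(z+\sigma(\xi(z)+w),t\big)-\ul(z,t)\big]^+:\ z\in\R^n,\ |w|\leq i\Big\}.$$
We show that $m_2$ controls $m_1$ for a fixed time, and then recover $m_2$ from $m_1$.

\emph{First step: short time.} There is $K>0$ such that, for all $t_0\geq0$ and all small $\sigma$,
\begin{equation}\label{short}
m_1(\sigma,t)\leq m_2(\sigma,t_0)\qquad\mbox{for }t_0\leq t\leq t_1:=t_0+1/K.
\end{equation}
Take $M>\sup\uu-\inf\ul$ and put
$$w=\frac{x-z}\sigma-\xi(z),\qquad\Theta(s)=M\big((s-2)^+\big)^3,\qquad\Phi(x,z,t)=\Theta\big(|w|^2+K(t-t_0)\big).$$
For $t\in[t_0,t_1]$ we have $\Phi=0$ if $|w|\leq1$, and $\Phi>M$ if $|w|\geq2$. If (\ref{short}) fails, then by (\ref{time}) it fails at some $t<t_1$. For some $\eta>0$ and all small $\epsilon>0$, the function
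$$\uu(x,t)-\ul(z,t)-\Phi(x,z,t)-\frac\eta{t_1-t}-\epsilon\sqrt{1+|z|^2}$$
then has a maximum larger than $m_2(\sigma,t_0)$. At a maximum point $t>t_0$ and $|w|<2$. By (\ref{const}) and Lemma \ref{mono}, $\alpha_*(x)\geq\alpha^*(z)-L\sigma$ there.

Fix $\kappa>0$ with $2n\kappa<\eta K^2$. We apply \cite[Theorem 8.3]{cil}, subtract the two viscosity inequalities and let $\epsilon\to0$. We do so along a sequence on which $t$, $w$, $D\xi(z)$, $D^2\xi(z)$ and the matrices, which are all bounded, converge. We obtain
\begin{equation}\label{sums}
K\Theta'+\eta K^2\leq F^*(q,Y)-F_*(p,X)+L\sigma|p|+\Lambda|p-q|,
\end{equation}
where
$$p=\frac{2\Theta'w}\sigma,\qquad q=p+2\Theta'(D\xi)^Tw,\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D^2\Phi+\kappa I.$$
If $\Theta'=0$, then $p=q=0$ and $D^2\Phi=0$. The right hand side of (\ref{sums}) is then at most $2n\kappa$, which is impossible.

If $\Theta'>0$, then $|w|>1$ and $|p-q|\leq C\sigma|p|$. There are therefore orthonormal bases $(e_i)$ of $p^\perp$ and $(\tilde e_i)$ of $q^\perp$ with $|e_i-\tilde e_i|\leq C\sigma$. The derivative of $|w|^2$ along $(e_i,\tilde e_i)$ vanishes, so $\Theta''$ does not appear in the second derivative of $\Phi$ in that direction, and
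$$Xe_i\cdot e_i-Y\tilde e_i\cdot\tilde e_i\leq2\Theta'\Big(\Big|\frac{e_i-\tilde e_i}\sigma-D\xi\,\tilde e_i\Big|^2-w\cdot D^2\xi[\tilde e_i,\tilde e_i]\Big)+2\kappa\leq C\Theta'+2\kappa.$$
Thus the right hand side of (\ref{sums}) is at most $C\Theta'+2n\kappa$, where $C$ depends only on $n,\xi,L,\Lambda$. Choosing $K>C$ proves (\ref{short}).

\emph{Second step: localization.} In this step and the next we assume that, for some $T>0$,
\begin{equation}\label{narrow}
\lim_{\sigma\to0}\ \sup_{0\leq t\leq T}m_1(\sigma,t)=0.
\end{equation}
Let $\ell_1<\ell_2$ and $\xi_0\in\R^n$. We claim that, after a rotation depending only on $\xi_0$, the sets
\begin{equation}\label{sets}
\cA=\{\uu\geq\ell_2\},\qquad\cB=\{\ul\leq\ell_1\}
\end{equation}
satisfy (A1)--(A3) when the origin is placed at any point $z$ with $|\xi(z)-\xi_0|\leq1/4$, with constants independent of $z$.

Pick $\xi_1\neq0$ with $|\xi_1-\xi_0|\leq1/4$, rotate so that $\xi_1=|\xi_1|e_n$, and let $P=\max\{1,4|\xi_1|\}$. For $r\leq r_o$, (A1) follows from (\ref{const}), with a larger $L$. Suppose that $a,b,t,s$ violate (A2), and put $\sigma=(a_n-b_n)/|\xi_1|\leq2r/|\xi_1|$. Then $|a-b-\sigma\xi_1|<\sigma/4$ and $|\xi_1-\xi(b)|\leq3/4$. Therefore
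$$\ell_2-\ell_1\leq\uu(a,t)-\ul(b,s)\leq m_1(\sigma,\min\{s,T\})+2\omega(2r),$$
which contradicts (\ref{narrow}) if $r$ is small. Finally, (A3) holds for small $r$ by (\ref{time}) and the uniform continuity of $u_o$.

\emph{Third step: recovering the shifts.} We show that (\ref{narrow}) implies $m_2(\sigma,T)\to0$ as $\sigma\to0$. Otherwise there are $\ell_1<\ell_2$ and sequences $\sigma_j\to0$, $z_j$, $\zeta_j$ with
$$|\zeta_j-\xi(z_j)|\leq2,\qquad\uu(z_j+\sigma_j\zeta_j,T)\geq\ell_2,\qquad\ul(z_j,T)\leq\ell_1.$$
We may assume that $\zeta_j\to\zeta$, $\xi(z_j)\to\xi_0$ and $|\xi(z_j)-\xi_0|\leq1/4$. Let $\cA^j,\cB^j,\alpha_j$ be the sets (\ref{sets}) and the velocity when the origin is placed at $z_j$. Along a subsequence, $\cA^j$ and $\cB^j$ converge in the sense of Kuratowski to closed sets $\cA^\infty$ and $\cB^\infty$, and $\alpha_j$ converges weakly$^*$ to some $\alpha_\infty$. Clearly $0\in\cA^\infty_T\cap\cB^\infty_T$.

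The limits satisfy (A1)--(A3). Only the viscosity inequalities need an argument. If $x_j\to x\in B(0,r)$ and $\sigma$ is small, then for large $j$ Lemma \ref{mono} shows that $(\alpha_j)_*(x_j)+L\sigma$ is at least the mean of $\alpha_j$ over $B(x-\sigma Pe_n,\sigma/2)$. Letting $j\to\infty$ and then $\sigma\to0$ we get $\liminf_*(\alpha_j)_*\geq(\alpha_\infty)_*$. Likewise $\limsup^*\alpha_j^*\leq\alpha_\infty^*$, and stability applies.

For large $j$, (A3) gives $T\geq r$, and Lemma \ref{insert} applies to $\cA^j,\cB^j$ with $t_0=T$. It provides functions $\gamma_j$, bounded in $C^{1,1/2}$ near $y=0$, that separate at all times in $[T-\tau,T+\tau]$. We may assume that $\gamma_j\to\gamma$ in $C^1$. Near the origin $\gamma$ separates the limit sets for $|t-T|<\tau$. Hence $\gamma(0)=0$, and $\nu=(-D\gamma(0),1)/W(D\gamma(0))$ is their normal at time $T$. Since $\sigma_j\zeta_j\in\cA^j_T$ and $0\in\cB^j_T$,
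$$\sigma_j(\zeta_j)_n\leq\gamma_j(\sigma_j\zeta_j')-\gamma_j(0).$$
Dividing by $\sigma_j$ we find $\zeta\cdot\nu\leq0$. On the other hand $|\zeta-\nu/2-\xi(z_j)|\leq11/4$. By (\ref{const}), the vector $\zeta-\nu/2$ is admissible for $\alpha_\infty$ at the origin. This contradicts Proposition \ref{entropy}.

\emph{Conclusion.} By the uniform continuity of $u_o$, $m_2(\sigma,0)\to0$. Alternating the first and third steps we obtain (\ref{narrow}) for $T=1/K,2/K,\dots$, and so for all $T$. Consequently
$$\uu_*(x,t)\leq\liminf_{\sigma\to0}\uu(x+\sigma\xi(x),t)\leq\ul(x,t),\qquad\uu(x,t)\leq\limsup_{\sigma\to0}\ul(x-\sigma\xi(x),t)\leq\ul^*(x,t).$$
Since $\ul\leq\uu$, this means that $\uu_*=\ul$ and $\ul^*=\uu$. All the assertions now follow from Proposition \ref{extremal}.
\end{proof}

\section{Shocks and the no-interior condition}

We now describe the set
$$S=\{x\in\R^n:\ \ul(x,t)<\uu(x,t)\mbox{ for some }t\}.$$
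At the points $(x,t)$ with $x\notin S$, all solutions of (\ref{mc}) coincide and are continuous.

\begin{thm}\label{shocks}
Assume (\ref{H}). Then $S$ is covered by countably many $C^1$ hypersurfaces, and it does not meet any open set in which $\alpha$ is Lipschitz continuous.
\end{thm}
\begin{proof}
Since (\ref{narrow}) holds for all $T$, the sets (\ref{sets}) satisfy (A1)--(A3) around any point. By Lemma \ref{insert}(ii), each point of $\cA\cap\cB$ has a neighborhood in which $\cA\cap\cB\subset\Sigma\times\R$, for a $C^1$ hypersurface $\Sigma$. Countably many such neighborhoods cover $\cA\cap\cB$, and it suffices to consider rational $\ell_1<\ell_2$. Where $\alpha$ is Lipschitz every vector is admissible, so Proposition \ref{entropy} excludes any contact.
\end{proof}

For a level $\ell$ we define the two phases and the front by
$$D^+=\{\ul>\ell\},\qquad D^-=\{\uu<\ell\},\qquad\Gamma=\{\ul\leq\ell\leq\uu\}.$$
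They depend only on their sections at $t=0$. Indeed, if another datum $v_o$ satisfies $\{v_o>\ell\}\subset D^+_0$, then for large $M$ the supersolution $\ell+M\one_{D^+}$ is initially above $v_o$. By minimality $\{\underline v>\ell\}\subset D^+$, and the same reasoning applies to $D^-$.

\begin{cor}\label{nointerior}
Assume (\ref{H}). For all but countably many $\ell$, the front has Lebesgue measure zero in $\R^n\times[0,+\infty)$ and satisfies the no-interior condition $\Gamma=\partial D^+=\partial D^-$.
\end{cor}
\begin{proof}
The fronts of different levels are disjoint outside the null set $S\times[0,+\infty)$, which gives the first assertion. The inclusion $\partial D^\pm\subset\Gamma$ is clear. Near a point of $\Gamma\setminus\partial D^+$ we have $\ul\leq\ell$, hence $\uu=\ul^*\leq\ell$. Thus $\ell$ is a local maximum value of $\uu$, and there are only countably many such values. The argument for $D^-$ is the same.
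\end{proof}

For a $C^2$ interface we can say where shocks appear. Theorems \ref{shocks} and \ref{trap} show that the usual comparison principle holds for (\ref{jump}) if the mean curvature of $\tilde\Gamma$ never belongs to $[n_1,n_2]$, and fails if it belongs to $(n_1,n_2)$ at some point.

\begin{thm}\label{trap}
Assume (\ref{H}). Suppose that near $x_0\in\tilde\Gamma$ the velocity is given by (\ref{jump}), with $\tilde\Gamma$ of class $C^2$ and $n_1<n_2$ Lipschitz. Let $\cK=-\Delta\tilde d(x_0)$.
\begin{description}
\item[(i)] If $n_1(x_0)<\cK<n_2(x_0)$ and $u_o=-\tilde d$ near $x_0$, then $\ul(x_0,t)<\uu(x_0,t)$ for all small $t>0$. In particular (\ref{mc}) has no continuous solution.
\item[(ii)] If $\cK\notin[n_1(x_0),n_2(x_0)]$, then $x_0\notin S$ for every $u_o$.
\end{description}
\end{thm}
\begin{proof}
(i) Let $\phi=-\tilde d-\epsilon|x-x_0|^2-2\ell+\epsilon t$ and $t^*=2\ell/\epsilon$. Fix $\epsilon,s>0$ so small that $D\phi\neq0$ and $\phi_t+F(D\phi,D^2\phi)+n_1|D\phi|<0$ in $B(x_0,s]$. For $t<t^*$ we have $\{\phi\geq0\}\subset\{\tilde d<0\}$, where $\alpha^*=n_1$.

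Let $t'<t^*$ and $N=B(x_0,s]\times[0,t']$. If $\ell>0$ is small, then by (\ref{time}) we have $\ul>\ell$ at the points of the parabolic boundary of $N$ where $\phi\geq0$. A nonnegative maximum of $\phi$ on $\{\ul\leq\ell\}\cap N$ would then contradict the supersolution property of $-\one_{\{\ul\leq\ell\}}$. So $\ul>\ell$ in $\{\phi\geq0\}\cap N$, and letting $t'\to t^*$ we get $\uu(x_0,t^*)\geq\ell$. Changing the signs of $u_o$, $\alpha$ and $\tilde d$ gives $\ul(x_0,t^*)\leq-\ell$.

(ii) By the same symmetry we may assume $\cK>n_2(x_0)$. Suppose that $x_0=0$ and
$$\ul(0,t_0)<\ell_1<\ell_2<\ell_3<\ell_4<\uu(0,t_0).$$

1. We use the coordinates of the localization step. Since $Pe_n$ is admissible, $\{\tilde d>0\}$ is locally of the form $\{x_n>\gamma(x')\}$ with $\gamma\in C^2$. Let $h_1$ and $h_2$ be the functions $h^0$ of Lemma \ref{insert} for the pairs $(\ell_3,\ell_4)$ and $(\ell_1,\ell_2)$, and let $f_1,f_2$ be their forcing terms. Put $\psi_i=h_i-\gamma$.

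Near the origin we have $\ul(\cdot,t_0)>\ell_3$ strictly below $h_1(\cdot,\theta)$, and $\uu(\cdot,t_0)<\ell_2$ strictly above $h_2(\cdot,\theta)$. Hence $h_1\leq h_2$, and common points of the two graphs belong to $S$. By Theorem \ref{shocks},
\begin{equation}\label{strict}
\psi_1\leq\psi_2,\qquad\psi_1<\psi_2\mbox{ where }\psi_2\neq0.
\end{equation}
Every $\zeta$ with $\zeta\cdot D\tilde d(0)>1$ is admissible, so Proposition \ref{entropy} gives $\nu=D\tilde d(0)$. Thus $\psi_i$ and $D\psi_i$ vanish at $y=0$ for all small $\theta>0$. Fix such a $\theta_0$ and let $Q_s=\{|y|\leq s\}\times[\theta_0-s^2,\theta_0]$. Since $\cK>n_2(0)$, there is $c>0$ such that, near $(0,\theta_0)$,
\begin{equation}\label{psi}
(\psi_i)_\theta-\tr\big(A(Dh_i)D^2\psi_i\big)=\tr\big(A(Dh_i)D^2\gamma\big)-f_iW(Dh_i)\geq c.
\end{equation}
Applying (M) to $\psi_2+\frac c{2n}(|y|^2+\theta_0-\theta)$ minus its minimum on the parabolic boundary, we get for small $s$
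\begin{equation}\label{nondeg}
\min_{Q_s}\psi_2\leq-\frac c{2n}s^2.
\end{equation}

2. For $\lambda\in(0,1)$ and $e\in\R^{n-1}$, denote by a superscript $e$ the evaluation at $(y+e,\theta)$, and let $\Psi=(1+\lambda)\psi_2^e-\psi_1$. Where $\Psi<0$ we have $\psi_1>0$ or $\psi_2^e<0$, and in both cases
$$f_2^e-f_1\leq C(|e|+|h_2^e-h_1|)\leq C(|e|+|\Psi|+\lambda|\psi_2^e|).$$
Moreover $|Dh_2^e-Dh_1|\leq|D\Psi|+\lambda|D\psi_2^e|+C|e|$, and $|\psi_2^e|+|D\psi_2^e|\leq C\sqrt s$ in $Q_s$ if $|e|\leq s$. Assume that $|e|\leq\min\{s,\lambda^2\}$, so that $|e|\leq\lambda\sqrt s$. Assume also that $e$ is so small that the error coming from $D^2\gamma^e-D^2\gamma$ is at most $c\lambda/2$. Then (\ref{psi}) yields, a.e.\ in $Q_s\cap\{\Psi<0\}$,
\begin{equation}\label{Psi}
\mathcal L\Psi:=\Psi_\theta-\tr\big(A(Dh_1)D^2\Psi\big)+b|D\Psi|\geq\frac{c\lambda}2-b\lambda\sqrt s-C|\Psi|,
\end{equation}
where $b=C(1+|D^2\psi_2^e|)$ is bounded in every $L^p$, $p<\infty$, uniformly in $e$.

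3. Let $\kappa=c/(16n)$. We claim that there is $s_0>0$, independent of $\lambda$ and $e$, such that under the above restrictions on $e$, for $s\leq s_0$,
\begin{equation}\label{iterate}
\Psi\geq-\kappa\lambda s^2\mbox{ in }Q_s\quad\Longrightarrow\quad\Psi\geq-\kappa\lambda(s/2)^2\mbox{ in }Q_{s/2}.
\end{equation}
Given $(y_1,\theta_1)\in Q_{s/2}$, consider $w=\Psi+4\kappa\lambda(|y-y_1|^2+\theta_1-\theta)$ in the backward cylinder of radius $s/2$ at $(y_1,\theta_1)$. It is nonnegative on the parabolic boundary, and by (\ref{Psi}) it satisfies $\mathcal Lw\geq-Cb\lambda\sqrt s$ in $\{w<0\}$. By (M) with $p=4(n+1)$ we get $\Psi(y_1,\theta_1)\geq-C\lambda s^{9/4}$, which proves (\ref{iterate}).

By (\ref{strict}), $\psi_2-\psi_1$ is bounded away from zero on $Q_{s_0}\cap\{\psi_2\leq-\kappa s_0^2/2\}$. We can thus fix $\lambda$ so small that $\Psi\geq-\kappa\lambda s_0^2/2$ in $Q_{s_0}$ for $e=0$. Then $\Psi\geq-\kappa\lambda s_0^2$ in $Q_{s_0}$ for all small $e$. If $s=2^{-j}s_0$ is small and $|e|\leq s$, we can iterate (\ref{iterate}) down to the radius $s$. Evaluating at $y=0$ gives $\psi_2\geq-\kappa s^2$ in $Q_s$, in contradiction with (\ref{nondeg}).
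\end{proof}

\section{Asymptotics of reaction-diffusion equations}

We return to (\ref{rd}). We only assume that the functions $a^\gep=c^\gep/\gep$ are measurable, that $|a^\gep|\leq\Lambda$, and that
\begin{equation}\label{coeff}
\alpha_*\leq{\liminf}_*\,a^\gep,\qquad{\limsup}^*\,a^\gep\leq\alpha^*\qquad\mbox{as }\gep\to0.
\end{equation}
This includes the coefficients considered in \cite{dzs} for the cubic nonlinearity, without any bound on their derivatives, and also the choice $a^\gep=\alpha^*$.

\begin{thm}\label{limit}
Assume (\ref{H}) and (\ref{coeff}). Let $g:\R^n\to[-1,1]$ be continuous, with the same sign as $u_o-\ell$ at every point. Let $u^\gep$ be the bounded solution of (\ref{rd}) and let $u$ be the solution of (\ref{mc}). Then, locally uniformly for $t>0$,
$$u^\gep\longrightarrow\left\{\begin{array}{rl}1&\mbox{in }D^+=\{u_*>\ell\},\\-1&\mbox{in }D^-=\{u^*<\ell\}.\end{array}\right.$$
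For all but countably many $\ell$, the remaining set has measure zero and is the common boundary of $D^+$ and $D^-$.
\end{thm}
\begin{proof}
The last assertion is Corollary \ref{nointerior}, and by symmetry it is enough to consider $D^+$. We use the change of variables of \cite{bss} and the scheme of Barles-Souganidis \cite{bs}. By the maximum principle $|u^\gep|\leq1$. Write $u^\gep=\tanh(z^\gep/\gep)$ and let
$$\Omega=\{(x,t):\ t>0,\ {\liminf}_*\,z^\gep(x,t)>0\}.$$
This set is open, and $u^\gep\to1$ locally uniformly in it. A function $\tanh(\phi/\gep)$ is a subsolution of the equation in (\ref{rd}) if
$$\mathcal N\phi:=\phi_t-\Delta\phi+a^\gep+\frac2\gep\tanh\Big(\frac\phi\gep\Big)\big(|D\phi|^2-1\big)\leq0.$$
Fix a smooth function $\psi$ on $(-1,+\infty)$ that equals $-1/(1+s)$ near $s=-1$, is constant on $[1,+\infty)$, and satisfies
$$\psi(0)=\psi''(0)=0,\qquad\psi'>1\mbox{ in }(-1,0),\qquad0<\psi'<1\mbox{ in }(0,1).$$
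We set $\psi=-\infty$ on $(-\infty,-1]$. For the functions $\phi$ below, $\tanh(\phi/\gep)$ is smooth.

\emph{First step: initialization.} For every $c\in(0,1)$ there is $c_1>0$ with the following property. If $R\leq1$ and $u^\gep(\cdot,t_0)\geq c$ in $B(x_0,R)$ for all small $\gep$, then
\begin{equation}\label{generation}
B(x_0,R/2)\times(t_0,t_0+c_1R^2)\subset\Omega.
\end{equation}
To prove it, take
$$\phi=\lambda\psi(s),\qquad s=\frac{R-|x-x_0|}\lambda-K,\qquad\lambda=\sqrt{c^2\gep^2+2\kappa(t-t_0)}.$$
As long as $(K+1)\lambda\leq R/2$, we compute
$$\lambda\,\mathcal N\phi\leq\kappa(\psi-s\psi')+|\psi''|-(\kappa K-n)\psi'-2c\tanh(c|\psi|)\,|1-\psi'^2|+\lambda\Lambda.$$
The fourth term is a negative constant for $s\geq1$, and it dominates the first two as $s\to-1$. On compact subsets of $(-1,1)$, $\psi'$ is bounded away from zero. Choosing $\kappa$ small and then $K\geq1$ large, we make the right hand side at most $\lambda\Lambda-\kappa$. Thus $\mathcal N\phi\leq0$ for $t-t_0\leq c_1R^2$ and $\gep$ small. At time $t_0$ the function $\tanh(\phi/\gep)$ is at most $c$, and it equals $-1$ outside $B(x_0,R)$. By the maximum principle $z^\gep\geq\phi$, and $\phi=\lambda\psi(1)$ in $B(x_0,R/2)$. This proves (\ref{generation}).

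\emph{Second step: propagation.} We show that $\one_\Omega$ is a supersolution for each of the Lipschitz velocities $\alpha^k\geq\alpha^*$ in the proof of Proposition \ref{extremal}. Let $\varphi$ be smooth and let $\one_\Omega-\varphi$ have a strict local minimum at $(x_0,t_0)$. We may assume that $(x_0,t_0)\notin\Omega$ and $\varphi(x_0,t_0)=0$, so that all other nearby points of $\{\varphi\geq0\}$ are in $\Omega$. By the reduction of Barles-Georgelin \cite{bg}, see also \cite{gi}, only two cases need to be considered.

Suppose that $D\varphi$ and $D^2\varphi$ vanish at $(x_0,t_0)$ and that $\varphi_t<0$ there. Let $c_1$ correspond to $c=1/2$. For small $R$ the set $B(x_0,R]\times\{t_0-c_1R^2/2\}$ is contained in $\Omega$. Then (\ref{generation}) gives $(x_0,t_0)\in\Omega$, a contradiction.

Suppose next that $D\varphi(x_0,t_0)\neq0$ and that the inequality fails. Let $d(\cdot,t)$ be the signed distance from $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. In a small closed cylinder $N$ centered at $(x_0,t_0)$, $d$ is smooth and $d_t-\Delta d+a^\gep\leq-c'<0$ for small $\gep$. By compactness there is $\delta>0$ such that $z^\gep\geq\delta$ on $\partial N\cap\{d\geq-2\delta\}$ for small $\gep$. The function $\phi=\delta\psi(1+d/\delta)$ is therefore below $z^\gep$ on $\partial N$, and
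$$\mathcal N\phi=\psi'(d_t-\Delta d)+a^\gep-\frac{\psi''}\delta-\frac2\gep\tanh\Big(\frac{\delta|\psi|}\gep\Big)|1-\psi'^2|.$$
When the argument of $\psi$ is near $0$, the sum of the first three terms is negative. Elsewhere the last term dominates for small $\gep$. Hence $z^\gep\geq\phi$ in $N$. As $\phi(x_0,t_0)>0$, we again get the contradiction $(x_0,t_0)\in\Omega$.

\emph{Conclusion.} Extend $\one_\Omega$ by $\one_{\{g>0\}}$ at $t=0$. By the first step the extension is lower semicontinuous. For large $M$, comparison for the velocity $\alpha^k$ gives $\ul_k\leq\ell+M\one_\Omega$. Letting $k\to\infty$, and recalling that $\ul=u_*$ by Theorem \ref{main}, we obtain $D^+\cap\{t>0\}\subset\Omega$.
\end{proof}

\section{Three counterexamples}

We close by showing that Theorem \ref{main} fails for piecewise H\"older velocities, for time dependent ones, and for some piecewise constant ones that violate (\ref{H}). In each case we find a subsolution $u$ and a supersolution $v$, with a uniformly continuous $u_o$ between them at $t=0$, such that $u=1$ and $v=0$ in an open set.

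Let first $\alpha$ depend only on $x_1$ and possibly on $t$. If $X$ is a Lipschitz solution of $\alpha_*(X,t)\leq\dot X\leq\alpha^*(X,t)$, then $\one_{\{x_1\geq X(t)\}}$ is a subsolution and $\one_{\{x_1>X(t)\}}$ is a supersolution. It is thus enough to find two such trajectories that exchange their strict order.

\medskip
1. Let $0<\beta<1$, $\alpha=1$ for $x_1<0$ and $\alpha=\min\{x_1^\beta,1/2\}$ for $x_1>0$. One trajectory rests at $0$, and another starts at $-1$ and overtakes it.

\medskip
2. Let $\alpha=\one_{\{x_1\notin(0,1)\}}+\lambda(t)$, where $\lambda\geq0$ is smooth, is supported in $(1,2)$ and has integral $1$. Then (\ref{H}) holds for all $t$ with the same $\xi$ and $L$. There are trajectories starting at $-1$ and at $0$ that are both at $0$ when $t=1$, and both at $1$ when $t=2$. Afterwards the first may proceed with speed $1$ while the second rests.

\medskip
3. Let $n=3$, and let $\vartheta$ be the polar angle of $y\in\R^2$. Let $U$ be a closed triangle with a vertex at the origin, contained in $\{|y|\leq1,\ |\vartheta|\leq\pi/18\}$. We take
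$$\alpha=-\one_E,\qquad E=\{x_3<0,\ x'\notin U\}\cup\{x_3>0,\ x'\in U\}.$$
Since $\alpha^*=0$ on $\{x_3=0\}$, the function $v=\one_{\{x_3<0\}}$ is a supersolution. We construct a subsolution that crosses this plane through the origin.

Let $\varphi\geq0$ be smooth away from $0$, constant for $|y|$ large, and equal to $|y|^2(2+\cos6\vartheta)$ for $|y|\leq2$. Then $\varphi\in C^{1,1}$ and $\Delta\varphi\leq-8$ in $U\setminus\{0\}$. For small $\epsilon$, the function $h=-\epsilon\big(\varphi(y)+(1-t)^+\big)$ satisfies, in the viscosity sense, $\cM h\leq0$ over $U\setminus\{0\}$ and $\cM h\leq1$ everywhere. Hence $\cM h+\alpha_*W(Dh)\leq0$.

Let $D$ be a closed unit disk with center $Y_0$, contained in the interior of the cone generated by $U$. For $t>1$ and $Y=y/\sqrt{t-1}\in D$ put
$$b(y,t)=\sqrt\epsilon\,(t-1)\big(\zeta(Y)-\kappa\big),\qquad\zeta(Y)=(1-|Y-Y_0|^2)^3.$$
Then
$$\cM b=\sqrt\epsilon\,\Big(\zeta-\kappa-\frac12Y\cdot D\zeta-\tr\big(A(Db)D^2\zeta\big)\Big).$$
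Near $\partial D$ the trace is positive and dominates $|Y\cdot D\zeta|$. We choose first $\kappa$, and then $\epsilon$ and $s_0$, small. For $1<t\leq1+s_0$ we then have $y\in U$, $\cM b\leq0$ where $b\leq0$, $\cM b\leq1$ everywhere, and $b<h$ for $Y\in\partial D$.

Define $H=\max\{h,b\}$ where $b$ is defined, and $H=h$ elsewhere. It is a continuous subsolution of $\cM H+\alpha_*W(DH)\leq0$. This is true at $(y,t)=(0,1)$ as well, because a test function touching $H$ from above there also touches $h$. Finally $H(\cdot,0)\leq-\epsilon$, while $H>0$ in an open set. The function $u=\one_{\{x_3\leq H(x',t),\ t\leq1+s_0\}}$ is the required subsolution.

\end{document}
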